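\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremCR}{Theorem CR}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Incoherent sampling, one row at a time:\\
an elementary proof of the Cand\`es--Romberg theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cand\`es and Romberg showed that $\ell_1$ minimization recovers an $s$-sparse
vector with random signs from about $\mu^2s\log n$ random rows of an orthogonal
matrix of coherence $\mu$. We give a short, self-contained proof of a stronger
statement: for every fixed sign pattern, $m$ random rows fail with probability
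at most $6ns^3e^{-m/(8\mu^2s)}$. The proof uses no dual certificate and no
concentration theorem. It follows the minimum of one convex function over the
bad null vectors as the rows are revealed. The only tools are Taylor's formula
and the inequalities of Cauchy--Schwarz and Markov.
\end{abstract}

\section{Introduction}

Let $U$ be a real or complex $n\times n$ matrix with
\[
U^*U=nI,\qquad |U_{kj}|\le\mu\quad\text{for all }k,j.
\]
For $\Omega\subseteq[n]=\{1,\dots,n\}$, let $U_\Omega$ consist of the rows
indexed by $\Omega$. Fix $T\subseteq[n]$ of size $s\ge1$. We write $h_T$ for
the restriction of a vector $h$ to $T$, and $e_j$ for the standard basis
vectors. Logarithms are natural, and $0<\delta<1$.

A \emph{sign pattern on $T$} is a vector $z$ with $z_j=\pm1$ on $T$ and $z_j=0$
elsewhere. We say that \emph{$\Omega$ recovers $z$} if every $x\in\R^n$ with
$x_j=z_j|x_j|$ for all $j$ is the unique solution of
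\begin{equation}\label{eq:bp}
\min_{y\in\R^n}\|y\|_1\quad\text{subject to}\quad U_\Omega y=U_\Omega x.
\end{equation}
The main theorem of Cand\`es and Romberg \cite[Theorem 1.1]{CR} is the
following.

\begin{theoremCR}
There are numerical constants $C_0,C_0'$ with the following property. Choose an
$m$-element set $\Omega\subseteq[n]$ and a sign pattern $z$ on $T$
independently and uniformly at random. If
\[
m\ge C_0\,\mu^2s\log(n/\delta)\qquad\text{and}\qquad
m\ge C_0'\log^2(n/\delta),
\]
then $\Omega$ recovers $z$ with probability exceeding $1-\delta$.
\end{theoremCR}

\subsection*{Previous proofs and results}

\paragraph{Least-squares certificates.}
Cand\`es, Romberg and Tao \cite{CRT} treated the Fourier matrix, with arbitrary
signs, by constructing a dual certificate and estimating high moments
combinatorially. For general $U$, the proof in \cite{CR} passes to Bernoulli
sampling. It then controls the same certificate by symmetrization, Rudelson's
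lemma, two applications of Talagrand's concentration inequality, and
Hoeffding's inequality for the signs. In the arXiv version, that argument ends
with the condition $m\ge C\mu^2\max\{s,\log(n/\delta)\}\log(n/\delta)$, so its
$\log^2$ term carries a factor $\mu^2$ that is absent from the statement.

Later versions of the argument use matrix Bernstein inequalities \cite{Tropp};
see \cite[Chapter 12]{FR} and \cite{ABB}. For random signs and independent
rows, the bounds in \cite{ABB} specialize to $m\ge C\mu^2s\log^2(n/\delta)$,
and to $m\ge C\mu^2s\log(n/\delta)$ when $s\ge C\log(n/\delta)$.

\paragraph{Golfing.}
Cand\`es and Plan \cite[Theorem 1.1]{CP} removed the randomness of the signs,
using the golfing scheme of Gross \cite{Gross}. For independent rows, they show
that $m\ge C(1+\beta)\mu^2s\log n$ gives failure probability at most
$5/n+e^{-\beta}$. They also explain why the order $\mu^2s\log n$ cannot be
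improved in general. Their proof needs four tail estimates, derived from the
matrix, vector and scalar Bernstein inequalities. It also needs an inexact
duality lemma and an iterative construction of a certificate from batches of
rows. A textbook account is in \cite[Chapter 12]{FR}. This proof and the
streamlined least-squares proof are the simplest earlier ones that we know.

\paragraph{Restricted isometry.}
Bounds that recover all sparse vectors at once cost additional logarithms. For
$\mu=1$, Burstein, Iosevich and Krause \cite{BIK} recently obtained the
restricted isometry property from $O(s\log(2s)\log(2en/s))$ rows. This does not
imply Theorem CR.

\subsection*{What is new}

\begin{theorem}\label{thm:main}
Let $z$ be any fixed sign pattern on $T$, and let $\Omega$ be a uniformly
random $m$-element subset of $[n]$. Then
\begin{equation}\label{eq:main}
\Prob(\Omega\text{ does not recover }z)\le
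6ns^3\exp\Bigl(-\frac{m}{8\mu^2s}\Bigr).
\end{equation}
In particular, the probability is less than $\delta$ if
$m\ge32\,\mu^2s\log(n/\delta)$.
\end{theorem}

Averaging over $z$ gives Theorem CR as stated, with $C_0=32$ and without the
second condition on $m$.

The main contribution is the proof, which is all in Section~\ref{sec:proof} and
quotes no earlier result. The certificate proofs above estimate the spectrum of
a random submatrix, construct a dual vector, and bound its entries by
concentration inequalities. Our proof does none of these things. It works
directly with null vectors and with sampling without replacement. Its
probabilistic part is one average over the next row, followed by Markov's
inequality and a union bound over $s+1$ events.

\subsection*{Sources of the ideas}

Charging squared prediction errors to an entropy of range $O(\log n)$ is a
standard method in online learning; see Kivinen and Warmuth \cite{KW}. Li and
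Long \cite{LL} bound mistakes by following the growth of the smallest norm of a
consistent hypothesis. Signed, smoothed entropies like our $\varphi$ appear in
\cite{GHS,SSA}. Geometric progress from each random row is the mechanism of the
randomized Kaczmarz method \cite{SV}. In sparse recovery, entropy has been used
as a penalty \cite{Kol}, and in \cite{BIK} as a potential that limits the
number of approximations to be counted. To our knowledge, the potential below
and its use to prove exact recovery by \eqref{eq:bp} are new.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

If recovery fails, then $\ker U_\Omega$ meets one of $s+1$ fixed convex sets
(Step 1). On each set we define a potential whose values differ by at most a
polynomial factor (Step 2). Its minimum over the kernel grows geometrically as
random rows are added, so the kernel soon misses the set (Step 3).

\subsection*{Step 1. Failure puts a null vector in one of $s+1$ convex sets}

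For $w\in\{z\}\cup\{e_j:j\in T\}$, define the compact convex set
\[
K_w=\{h\in\R^n:\ \|h_T\|_\infty\le1,\ \ \|h_{T^c}\|_1\le1,\ \ \ip{w}{h}=1\}.
\]
Suppose that $\Omega$ does not recover $z$. Then there are an $x$ with
$x_j=z_j|x_j|$ for all $j$, and a real $h\ne0$ with $U_\Omega h=0$, such that
\[
\|x\|_1\ge\|x-h\|_1\ge\ip{z}{x-h}+\|h_{T^c}\|_1
=\|x\|_1-\ip{z}{h}+\|h_{T^c}\|_1.
\]
Thus $\|h_{T^c}\|_1\le\ip{z}{h}$, and in particular $h_T\neq0$. Multiply $h$ by
a positive number so that $\max\{\ip{z}{h},\|h_T\|_\infty\}=1$. Then either
$h\in K_z$, or one of $\pm h$ lies in some $K_{e_j}$.

Since $(s+1)s^2(2n+1)\le6ns^3$, the bound \eqref{eq:main} will follow once we
prove, for each fixed $K=K_w$, that
\begin{equation}\label{eq:goal}
\Prob(K\cap\ker U_\Omega\ne\emptyset)\le s^2(2n+1)\,e^{-m/(8\mu^2s)}.
\end{equation}
Put $Q(h)=s\|h_T\|_2^2$. Every $h\in K$ satisfies
$\|h_{T^c}\|_1\le1=\ip{w}{h}\le\|h_T\|_1\le\sqrt{Q(h)}\le s$. Hence
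\begin{equation}\label{eq:Q}
1\le Q(h)\le s^2\qquad\text{and}\qquad\|h\|_1^2\le4Q(h)\qquad(h\in K).
\end{equation}

\subsection*{Step 2. The potential}

\begin{lemma}\label{lem:potential}
There is a continuous function $\Phi:K\to[\frac1{2n+1},s^2]$ with the following
property. If $h$ minimizes $\Phi$ on a convex set $D\subseteq K$, then
\begin{equation}\label{eq:growth}
\Phi(g)\ge\Phi(h)\Bigl(1+\frac{\|g-h\|_1^2}{4Q(h)}\Bigr)
\qquad\text{for all }g\in D.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi$ be the even $C^2$ function on $\R$ with
$\varphi(0)=\varphi'(0)=0$ and $\varphi''(u)=(|u|+\frac1{2n})^{-1}$. Put
$L=\log(2n+1)$ and
\[
F(h)=Q(h)+\sum_{j\notin T}\varphi(h_j)-L,\qquad
\psi(u)=\begin{cases}e^{u-1},&u\le1,\\ u,&u\ge1,\end{cases}\qquad
\Phi=\psi\circ F.
\]
The function $\psi$ is $C^1$, convex and strictly increasing, and
$\psi'(u)=\psi(u)/\max\{1,u\}$.

For $0\le u\le1$ we have $0\le\varphi'(u)=\log(1+2nu)\le L$, so
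$0\le\varphi(u)\le L|u|$ on $[-1,1]$. Therefore $Q-L\le F\le Q$ on $K$. By
\eqref{eq:Q}, it follows that on $K$
\begin{equation}\label{eq:range}
\frac1{2n+1}=\psi(1-L)\le\Phi\le s^2
\qquad\text{and}\qquad \psi'(F)\ge\frac{\Phi}{Q}.
\end{equation}

The Hessian of $F$ at $y\in K$ is diagonal with entries $1/p_j$, where
$p_j=\frac1{2s}$ for $j\in T$ and $p_j=|y_j|+\frac1{2n}$ for $j\notin T$. Since
$\sum_jp_j\le\frac12+1+\frac12=2$, Cauchy--Schwarz gives, for every $d\in\R^n$,
\begin{equation}\label{eq:hessian}
\ip{d}{\nabla^2F(y)\,d}=\sum_j\frac{|d_j|^2}{p_j}\ge\frac12\|d\|_1^2.
\end{equation}

Now let $h$ minimize $\Phi$, and hence $F$, on $D$, and let $g\in D$. The
segment from $h$ to $g$ lies in $D$, so $\ip{\nabla F(h)}{g-h}\ge0$. Taylor's
formula and \eqref{eq:hessian} give $F(g)-F(h)\ge\frac14\|g-h\|_1^2$. By the
convexity of $\psi$ and \eqref{eq:range},
\[
\Phi(g)-\Phi(h)\ge\psi'(F(h))\,\bigl(F(g)-F(h)\bigr)
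\ge\frac{\Phi(h)}{Q(h)}\cdot\frac{\|g-h\|_1^2}{4}.\qedhere
\]
\end{proof}

\subsection*{Step 3. Adding one row}

For $S\subseteq[n]$, let
\[
V(S)=\max\{1/\Phi(h):\ h\in K\cap\ker U_S\},
\]
with $V(S)=0$ if $K\cap\ker U_S$ is empty. Fix $S\ne[n]$, and let $k$ be
uniform on $[n]\setminus S$. We claim that
\begin{equation}\label{eq:step}
\E_k\,V(S\cup\{k\})\le e^{-1/(8\mu^2s)}\,V(S).
\end{equation}
If $V(S)=0$, both sides vanish. Otherwise let $h$ minimize $\Phi$ on the
compact convex set $D=K\cap\ker U_S$, and put
\[
\xi_k=\frac{|(Uh)_k|^2}{4\mu^2Q(h)}.
\]
Since $|(Uh)_k|\le\mu\|h\|_1$, \eqref{eq:Q} gives $0\le\xi_k\le1$. The vector
$Uh$ vanishes on $S$ and has squared norm $n\|h\|_2^2$, so
\begin{equation}\label{eq:mean}
\E_k\,\xi_k=\frac{n}{n-|S|}\cdot\frac{\|h\|_2^2}{4\mu^2s\|h_T\|_2^2}
\ge\frac1{4\mu^2s}.
\end{equation}
Any $g\in D$ with $(Ug)_k=0$ satisfies
$|(Uh)_k|=|(U(h-g))_k|\le\mu\|g-h\|_1$. By \eqref{eq:growth}, it therefore
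satisfies $\Phi(g)\ge(1+\xi_k)\Phi(h)$. Hence
\[
V(S\cup\{k\})\le\frac{V(S)}{1+\xi_k}\le\Bigl(1-\frac{\xi_k}2\Bigr)V(S).
\]
Averaging over $k$, and using \eqref{eq:mean} and $1-t\le e^{-t}$, proves
\eqref{eq:step}.

Draw the $m$ elements of $\Omega$ one at a time without replacement. From
\eqref{eq:step} and $V(\emptyset)\le2n+1$ we get
\[
\E\,V(\Omega)\le(2n+1)\,e^{-m/(8\mu^2s)}.
\]
Whenever $K$ meets $\ker U_\Omega$, we have $V(\Omega)\ge s^{-2}$. Markov's
inequality now gives \eqref{eq:goal}, and with it \eqref{eq:main}.

Finally, suppose that $m\ge32\mu^2s\log(n/\delta)$. If $n=1$, then $\Omega=[n]$
and recovery is certain. If $n\ge2$, then $n\ge m\ge2s$, because $U^*U=nI$
forces $\mu\ge1$. So $6ns^3\le n^4$, and the right side of \eqref{eq:main} is
at most $n^4(\delta/n)^4<\delta$. This proves Theorem~\ref{thm:main}, and
therefore Theorem CR. \qed

\section{Complements}

Nothing in this section is needed for Theorem~\ref{thm:main}.

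\paragraph{Why there is only one logarithm.}
Each row raises the minimum of $F$ by at least $\xi_k\max\{1,F\}$, and $\xi_k$
has mean at least $1/(4\mu^2s)$. While $F\le1$, the growth is additive and pays
off the entropy term, whose size is at most $\log(2n+1)$. Once $F\ge1$, the
growth is multiplicative and has to cover only a factor $s^2$. The function
$\psi$ merges the two regimes, so the costs $\log n$ and $\log s$ add. The
invertibility of $U_\Omega$ on vectors supported on $T$ needs no separate
argument, because a nonzero null vector supported on $T$ has a multiple in some
$K_{e_j}$.

\paragraph{Independent rows and complex signals.}
The same proof covers the bounded orthonormal systems usually treated by
golfing.

\begin{proposition}\label{prop:ext}
The bound \eqref{eq:main} remains true after either or both of the following
changes.
\begin{enumerate}
\item[(a)] $U_\Omega$ is replaced by a matrix with $m$ independent rows
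$a_1^*,\dots,a_m^*$, where $\E\,a_ta_t^*=I$ and $\|a_t\|_\infty\le\mu$ almost
surely.
\item[(b)] The vectors $x,y$ in \eqref{eq:bp} are complex, and the $z_j$,
$j\in T$, are arbitrary fixed complex numbers of modulus one.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Define $V$ using the kernel of the rows drawn so far. Since $K$ is compact,
$V$ is an upper semicontinuous, hence measurable, function of these rows. Fix
the first $t-1$ rows, choose $h$ as in Step 3, and replace $(Uh)_k$ by
$a_t^*h$. The identity $\E|a_t^*h|^2=\|h\|_2^2$ gives the lower bound in
\eqref{eq:mean}. The only other property of the new row that was used is
$|a_t^*v|\le\mu\|v\|_1$.

(b) Regard $\C^n$ as $\R^{2n}$ with
$\ip{w}{h}=\operatorname{Re}\sum_j\overline{w_j}h_j$, and define all norms
using complex moduli. In Step 1, replace $\pm h$ by a multiple of $h$ by a
scalar of modulus one. In Step 2, use $\varphi(|h_j|)$. At $|v|=r>0$, the
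Hessian of $v\mapsto\varphi(|v|)$ on $\R^2$ has eigenvalues $\varphi''(r)$ and
$\varphi'(r)/r$. Both tend to $2n$ as $r\to0$, so this function is $C^2$. Also
$\varphi'(r)/r\ge\varphi''(r)$, because $\varphi''$ decreases on $[0,\infty)$.
Thus \eqref{eq:hessian} holds with its equality replaced by $\ge$, and the rest
is unchanged.
\end{proof}

In particular, $m\ge8\mu^2s\,(\log(6ns^3)+\beta)$ independent rows give failure
probability at most $e^{-\beta}$. For almost surely bounded rows, this implies
the noiseless theorem of \cite{CP}. It replaces $(1+\beta)\log n$ there by
$\beta+\log n$ and removes the term $5/n$.

\paragraph{Scope.}
Like Theorem CR, our results concern exact measurements and one sign pattern at
a time. We do not claim recovery of all $2^s$ patterns from a single $\Omega$
at this sample size. The eigenvalue estimate \cite[Theorem 1.2]{CR}, on which
the original proof rests, is neither used nor reproved here.

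\end{document}
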